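\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On the size-Ramsey number of hypergraph trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-color size-Ramsey number $\hat R(\cG,r)$ of a $k$-uniform hypergraph $\cG$ is the least number of edges in a $k$-uniform hypergraph all of whose $r$-edge-colorings contain a monochromatic $\cG$. Dudek, La Fleur, Mubayi and R\"odl proved that every $k$-uniform $\ell$-tree $\cT$ on $n$ vertices has $\hat R(\cT,2)=O(n^{\ell+1})$, and asked whether this is tight for $2\le \ell<k$. We show that in general it is not: for $2\le\ell\le k/4$, the maximum of $\hat R(\cT,2)$ is $n^{3+o(1)}$. More generally, the maximum of $\hat R(\cT,r)$ is $n^{r+1+o(1)}$ whenever $2\le r\le \ell\le k/(2r)$. On the other hand, we show that their bound is tight for $\ell=2$ and for $\ell=k-1$.
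\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs $\cG$ and $\cH$, write $\cH\to(\cG)_r$ if $\cH$ contains a monochromatic copy of $\cG$ however its edges are colored with $r$ colors. The {\em size-Ramsey number} of $\cG$ is
\[\hat R(\cG,r)=\min\{|E(\cH)|:\cH\to(\cG)_r\},\]
and $\hat R(\cG)$ stands for $\hat R(\cG,2)$.

For graphs, this parameter goes back to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}. Beck \cite{Beck} proved that it is linear for paths, and Friedman and Pippenger \cite{FP} extended this to trees of bounded degree. Confirming a conjecture of Beck, Dellamonica \cite{Del} determined its order of magnitude for every tree. The largest value among trees on $n$ vertices is $\Theta(n^2)$.

Hypergraphs were first considered by Dudek, La Fleur, Mubayi and R\"odl \cite{DFMR}. Their bound for the $k$-uniform tight path was lowered to $O((n\log n)^{k/2})$ by Lu and Wang \cite{LW}. A linear bound was then obtained by Han, Kohayakawa, Letzter, Mota and Parczyk \cite{HKLMP} for $k=3$, and by Letzter, Pokrovskiy and Yepremyan \cite{LPY,LPY2} for all $k$. See \cite{BDL} for lower bounds.

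Let $1\le\ell<k$. A $k$-uniform hypergraph is an {\em $\ell$-tree} if its edges can be listed as $e_1,e_2,\dots$ so that, for each $j\ge2$, the set $e_j\cap(e_1\cup\dots\cup e_{j-1})$ has at most $\ell$ vertices and lies in a single earlier edge. Isolated vertices play no role, and we assume there are none. Using partial Steiner systems, Dudek, La Fleur, Mubayi and R\"odl \cite[Section 2.2]{DFMR} showed that every $\ell$-tree $\cT$ on $n$ vertices satisfies
\begin{equation}\label{eq:DFMR}
\hat R(\cT)=O(n^{\ell+1}).
\end{equation}
They observed that this is tight for $\ell=1$, and posed the following question.
\begin{quote}\it
Fix $2\le\ell<k$. Is there, for every $n$, a $k$-uniform $\ell$-tree $\cT$ on at most $n$ vertices with $\hat R(\cT)=\Omega(n^{\ell+1})$?
\end{quote}
Letzter, Pokrovskiy and Yepremyan \cite{LPY} proved that $\ell$-trees of bounded degree have linear size-Ramsey numbers, so these cannot serve as examples. To our knowledge, for unrestricted degrees \eqref{eq:DFMR} has remained the best upper bound, and the question has not been decided for any pair $(k,\ell)$.

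We show that the answer is negative in general. Once $k$ is large compared to $\ell$, the exponent is bounded in terms of the number of colors alone.

\begin{theorem}\label{upper}
Fix $r\ge2$, $\ell\ge1$, $k\ge 2r\ell$ and $\varepsilon>0$. Every $k$-uniform $\ell$-tree $\cT$ on at most $n$ vertices satisfies
\[\hat R(\cT,r)=O(n^{r+1+\varepsilon}).\]
\end{theorem}

Our second result is a lower bound for all values of the parameters.

\begin{theorem}\label{lower}
Fix $r\ge2$ and $1\le\ell<k$. For all sufficiently large $n$, there is a $k$-uniform $\ell$-tree $\cT$ on at most $n$ vertices such that
\[\hat R(\cT,r)=\Omega(n^\beta),\qquad\text{where}\quad
\beta=\min\left\{\ell+1,\ \left\lceil\frac{k}{k-\ell}\right\rceil+r-1\right\}.\]
\end{theorem}

Since $\lceil k/(k-\ell)\rceil\ge2$, the exponent $r+1$ in Theorem \ref{upper} is optimal whenever $r\le\ell$. For two colors, the two theorems and \eqref{eq:DFMR} give
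\[
\max_{\cT}\hat R(\cT)=
\begin{cases}
\Theta(n^{\ell+1}) & \text{if $\ell=k-1$, or $\ell=2$, or $(k,\ell)=(5,3)$},\\
n^{3+o(1)} & \text{if $3\le\ell\le k/4$},
\end{cases}
\]
where $\cT$ ranges over the $k$-uniform $\ell$-trees on at most $n$ vertices. Thus the answer to the question is yes in the first case and no in the second. We do not determine the exponent for the remaining pairs with $\ell\geq 3$, all of which satisfy $\ell+2\le k<4\ell$.

\section{Proof of Theorem \ref{upper}}

Our proof has parallels with two ideas in the argument of Lu and Wang \cite{LW} for tight paths. The first is to obtain the edges of the host from the copies of a fixed pattern in a sparse partite structure, each copy meeting every part once. Their pattern is a $k$-cycle in a random graph; ours is a grid of constant size, placed algebraically. The second idea, which originates in \cite{DFMR}, is to collect pairwise disjoint tuples that cannot be extended into a {\em trash set}, and to show that the trash is negligible. In \cite{DFMR,LW} this is done for the majority color. We keep a trash set for each color, and use $k\ge2r\ell$ to show that they cannot all be large.

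Propositions \ref{trash} and \ref{grid} find a monochromatic hypergraph of constant size in a suitable position in the grid. Proposition \ref{fold} maps an arbitrary $\ell$-tree onto such a hypergraph. A greedy algorithm then turns this map into an embedding. Throughout the section, $r\geq 2$, $\ell\geq 1$ and $k\ge2r\ell$ are fixed.

\begin{proposition}\label{trash}
Let $|X|\ge2k$ and $0<\eta\le\frac1{2rk}$. For every $r$-coloring of the $k$-subsets of $X$, there are a color $c$ and a set $Z\subseteq X$ with $|Z|\le rk\eta|X|$ such that the following holds. For all $S\subseteq X\setminus Z$ with $|S|\le2\ell$ and all $U\subseteq X$ with $|U|\le\eta|X|$, some $k$-set $e\supseteq S$ of color $c$ satisfies $(e\setminus S)\cap U=\emptyset$.
\end{proposition}

\begin{proof}
Put $b=\eta|X|$. Call a nonempty set $S$ of at most $2\ell$ vertices {\em $c$-stuck} if there is a set $U_c(S)$ of at most $b$ vertices which meets $e\setminus S$ for every $k$-set $e\supseteq S$ of color $c$. For each color $c$, let the trash set $\cB_c$ be a maximal family of pairwise disjoint $c$-stuck sets.

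Suppose that $|\cB_c|\ge r^2b$ for every $c$. Choose $S_c\in\cB_c$ uniformly and independently. For $c\ne c'$, the set $S_{c'}$ meets $U_c(S_c)$ with probability at most $b/|\cB_{c'}|\le r^{-2}$. Hence there is a choice for which none of these $r(r-1)$ events occurs. The union of the sets $S_c$ has at most $2r\ell\le k$ vertices. As $|X|-rb\ge k$, we can complete it to a $k$-set $e$ using vertices outside all the sets $U_c(S_c)$. If $c$ is the color of $e$, then $e\setminus S_c$ misses $U_c(S_c)$, a contradiction.

So $|\cB_c|<r^2b$ for some $c$. Let $Z$ be the union of the members of $\cB_c$. Then $|Z|\le2\ell r^2b\le rkb$, and by maximality no subset of $X\setminus Z$ is $c$-stuck. This proves the claim for nonempty $S$. For $S=\emptyset$, apply it to a single vertex outside $Z\cup U$.
\end{proof}

An {\em $m$-template} is a $k$-uniform hypergraph $\cF$ without isolated vertices, together with a level $\lev(x)\in[m]$ for each vertex $x$ and an ordering $f_1,\dots,f_h$ of its edges, with the following property. For each $s$, the set
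\[S_s=f_s\cap(f_1\cup\dots\cup f_{s-1})\]
has at most $2\ell$ vertices, all vertices of $f_s\setminus S_s$ have the same level $t_s$, and $t_1\le\dots\le t_h$. The set $S_s$ need not lie in a single earlier edge.

\begin{proposition}\label{grid}
Let $\cF$ be an $m$-template, let $L=rm$, and let $D$ be sufficiently large. For every $r$-coloring of the $k$-subsets of $[D]^L$, there are a point $o\in[D]^L$, indices $j_1<\dots<j_m$ in $[L]$, and an injection $\psi:V(\cF)\to[D]^L$ satisfying the following:
\begin{enumerate}[(i)]
\item The sets $\psi(f)$, $f\in E(\cF)$, all have the same color.
\item For $x\in V(\cF)$ and $s\in[m]$, we have $\psi(x)_{j_s}\ne o_{j_s}$ if and only if $s\le\lev(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h=|E(\cF)|$. Set
\[M=Lrh,\qquad K=2rkML,\qquad \gamma=\frac1{4K},\]
and assume $D\ge2(L+hk)\gamma^{-M}$. For $j\in[L]$, a {\em $j$-cell} is a subset of $[D]^L$ obtained by fixing the last $L-j$ coordinates. For $i\in[M]$, let $j(i)=\lceil i/(rh)\rceil$. For every $i\in[M]$ and every $j(i)$-cell $X$, fix a color $c_i(X)$ and a set $Z_i(X)$ given by Proposition \ref{trash} with $\eta=\gamma^i$.

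Choose $o\in[D]^L$ uniformly at random. Let $X_j$ be the $j$-cell containing $o$, and write $c_i=c_i(X_{j(i)})$ and $Z_i=Z_i(X_{j(i)})$. Let $j\le j(i)$. Conditioned on $X_{j(i)}$, the cell $X_j$ is uniform among the $j$-cells that partition $X_{j(i)}$. Thus the expectation of $|Z_i\cap X_j|$ is at most $rk\gamma^iD^j$. By Markov's inequality and a union bound over at most $ML$ pairs $(i,j)$, we can fix $o$ so that
\begin{equation}\label{eq:trash}
|Z_i\cap X_j|\le K\gamma^iD^j\qquad\text{whenever } j\le j(i).
\end{equation}

For each $j\in[L]$, there are $rh$ indices $i$ with $j(i)=j$, so some color occurs as $c_i$ for at least $h$ of them. Since $L=rm$, one color $c$ does so for $m$ values $j_1<\dots<j_m$. As $t_1\le\dots\le t_h$, we can choose $i_1<\dots<i_h$ with
\[c_{i_s}=c\quad\text{and}\quad j(i_s)=j_{t_s}\qquad\text{for all } s\in[h].\]

We embed $f_1,\dots,f_h$ in turn. At step $s$, write $i=i_s$ and $j=j(i)$. Let $U$ consist of the points of $X_j$ that are already used, or agree with $o$ in one of the first $j$ coordinates, or lie in $Z_{i'}$ for some $i'>i$. The vertices of $f_s\setminus S_s$ will be placed in $X_j\setminus U$. By \eqref{eq:trash},
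\begin{align*}
|U|&\le hk+LD^{j-1}+KD^j\sum_{i'>i}\gamma^{i'}\\
&\le\left(\frac{hk+L}{D}+2K\gamma^{i+1}\right)D^j\le\gamma^i|X_j|.
\end{align*}
The same rule at the earlier steps guarantees that $\psi(S_s)\subseteq X_j\setminus Z_i$. Hence there is a $k$-set $e\subseteq X_j$ of color $c$ which contains $\psi(S_s)$ and whose other points avoid $U$. Map $f_s\setminus S_s$ bijectively onto these other points.

The resulting map is injective and satisfies $(i)$. The image of a vertex of level $t$ differs from $o$ in exactly the first $j_t$ coordinates, which gives $(ii)$.
\end{proof}

We need some notation for trees. Given an $\ell$-tree $\cT$ with edges $e_1,e_2,\dots$, let $J$ be a rooted tree whose nodes are the edges of $\cT$, whose root is $e_1$, and in which the parent of $e_j$ is an earlier edge containing $e_j\cap(e_1\cup\dots\cup e_{j-1})$. Edges adjacent in $J$ share at most $\ell$ vertices, and the edges containing any given vertex form a subtree of $J$. By labeling the edges in order, we also obtain a map $\pi:V(\cT)\to[k]$ which is bijective on every edge. A node counts as its own ancestor and descendant, and the {\em top} of a subtree is its node closest to the root.

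Suppose each edge $e$ of $\cT$ has been given a level $\lev(e)\in[m]$. The level of a vertex is then the least level of an edge containing it. A {\em $t$-piece} is a component of the subforest of $J$ induced by the edges of level at least $t$, and its size is its number of nodes. For $t\ge2$, every $t$-piece lies in a $(t-1)$-piece. All edges containing a given vertex of level $t$ lie in one $t$-piece.

\begin{proposition}\label{fold}
For every $m$ there is a constant $N$ such that, for every positive integer $q$ and every $k$-uniform $\ell$-tree $\cT$ with at most $q^m$ edges, the edges of $\cT$ can be given levels in $[m]$ satisfying the following:
\begin{enumerate}[(i)]
\item Every $t$-piece $P$ has size at most $q^{m-t+1}$ and contains at most $2|P|/q^{m-t}$ edges of level $t$.
\item There are an $m$-template $\cF$ on at most $N$ vertices and a level-preserving map $\phi:V(\cT)\to V(\cF)$ which sends every edge of $\cT$ bijectively onto an edge of $\cF$.
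\end{enumerate}
\end{proposition}

\begin{proof}
Part $(i)$ is a standard separator argument. Call a set of nodes of $J$ {\em closed} if it contains the lowest common ancestor of any two of its members. We construct closed sets $\emptyset=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_m=E(\cT)$, and give level $t$ to the members of $Y_t\setminus Y_{t-1}$. The $t$-pieces are then the components of $J-Y_{t-1}$.

Given $Y_{t-1}$, put $\theta=q^{m-t}$. In each $t$-piece $P$, as long as at least $\theta$ nodes remain, mark a lowest node that has at least $\theta$ remaining descendants, and remove it together with them. At most $|P|/\theta$ nodes of $P$ are marked, and deleting the marked nodes from $P$ leaves components of size less than $\theta$.

Starting from $Y=Y_{t-1}$, add the marked nodes to $Y$ one at a time. When a marked node $e\in P$ is added to a nonempty set $Y$, also add the lowest ancestor $e^*$ of $e$ that has a descendant $y^*$ in $Y$. This keeps $Y$ closed. Indeed, for $y\in Y$, the lowest common ancestor of $y$ with $e$ or with $e^*$ is either $e^*$ or the lowest common ancestor of $y$ and $y^*$. Moreover, $e^*\in P\cup Y_{t-1}$, because the parent of the top of $P$, if it exists, is in $Y_{t-1}$. Let $Y_t$ be the final set. It contains at most $2|P|/\theta$ nodes of $P$. For $t=m$ all remaining nodes are marked, so $(i)$ holds.

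We turn to $(ii)$. Let $P$ be a $t$-piece. At most one node outside $P$ has its parent in $P$, since two such nodes would belong to $Y_{t-1}$ and have their lowest common ancestor in $P$. Let $B_P$ be the intersection of this node with its parent, and let $A_P$ be the intersection of the top of $P$ with its parent. Either set is taken to be empty if the nodes in question do not exist. Then $|A_P|,|B_P|\le\ell$. For an edge $e\in P$ of level $t$, the set of vertices of $e$ of level less than $t$ is
\[O(e)=e\cap(A_P\cup B_P).\]

Process the edges of $\cT$ by increasing level, and within a level by increasing distance from the root. Let $e\in P$ have level $t$, and let $S(e)$ be the set of its vertices that lie in edges processed before it. Let $e'$ be the nearest proper ancestor of $e$ in $Y_t$, with $e'=\emptyset$ if there is none. We claim that
\begin{equation}\label{eq:old}
S(e)=(e\cap e')\cup(e\cap B_P).
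\end{equation}
The right side is clearly contained in $S(e)$. Conversely, let $v\in e$ lie in an edge $g$ processed earlier. If $g$ is a descendant of $e$, then $g\in Y_{t-1}$, so $v\in B_P$. Otherwise, the lowest common ancestor of $e$ and $g$ is a proper ancestor of $e$ in $Y_t$. Then $e'$ lies on the path from $e$ to $g$, so $v\in e'$. This proves \eqref{eq:old}. Since $e\cap e'$ is contained in the intersection of $e$ with its parent, we get $|S(e)|\le2\ell$.

The values of $\phi$ will be {\em names}, defined recursively. A name is a triple $(t,i,\Sigma)$, where $t\in[m]$, $i\in[k]$, and $\Sigma$ is a finite, possibly empty, set of names. Its {\em height} is one more than the largest height in $\Sigma$, and is $1$ if $\Sigma=\emptyset$. We maintain that the first two entries of $\phi(v)$ are $\lev(v)$ and $\pi(v)$. In particular, $\phi$ is injective on each edge. When an edge $e$ of level $t$ is processed, the vertices of $e\setminus S(e)$ have level $t$, and we name them as follows.
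\begin{description}
\item[Case 1:] $e'$ is an edge of level $t$ and $O(e')=O(e)$. Then $S(e)=e\cap e'$. For $v\in e\setminus e'$, set $\phi(v)=\phi(v')$, where $v'\in e'$ has $\pi(v')=\pi(v)$. Here $v'\notin e$, so $v'\notin O(e')$ and $v'$ has level $t$. Note that $\phi(e)=\phi(e')$.
\item[Case 2:] Otherwise, set $\phi(v)=\bigl(t,\pi(v),\phi(S(e))\bigr)$ for $v\in e\setminus S(e)$.
\end{description}

Let $\cF$ have the distinct sets $\phi(e)$ as edges, in order of first appearance, and let the level of a name be its first entry. New names and new edges arise only in Case 2, and there each of the names in $\phi(e\setminus S(e))$ determines the whole set $\phi(e)$. So if $\phi(e)$ is a new edge, it meets the earlier edges exactly in $\phi(S(e))$. Hence $\cF$ is an $m$-template.

It remains to bound $|V(\cF)|$. We show by induction on $t$ that the names on edges of level $t$ have height at most $(4\ell+1)t$. Given such an edge $e$, follow the sequence $e,e',(e')',\dots$ for as long as the level equals $t$, and list these edges in reverse order as $g_0,g_1,\dots,g_d=e$. They lie in this order on a path in one $t$-piece $P$. All vertices of $S(g_0)$ have level less than $t$, so the heights on $g_0$ are at most $(4\ell+1)(t-1)+1$. For $i\ge1$, each vertex of $S(g_i)$ lies in $g_{i-1}$ or has level less than $t$. Thus our bound on the heights grows by at most one from $g_{i-1}$ to $g_i$, and it does not grow if $O(g_i)=O(g_{i-1})$. Each of the at most $2\ell$ vertices of $A_P\cup B_P$ belongs to an interval of the sequence, so $O(g_i)\ne O(g_{i-1})$ for at most $4\ell$ indices $i$. This completes the induction. The number of names of height at most $(4\ell+1)m$ is bounded in terms of $k$ and $m$, which proves $(ii)$.
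\end{proof}

We can now construct the host and embed the tree.

\begin{proof}[Proof of Theorem \ref{upper}]
Fix an integer $m\ge k/\varepsilon$, and let $L=rm$ and $q=\lceil n^{1/m}\rceil$. Let $N$ be given by Proposition \ref{fold}. Up to isomorphism there are finitely many $m$-templates on at most $N$ vertices, so we can fix $D$ for which Proposition \ref{grid} holds for all of them. Put
\[\delta=\bigl(r2^LD^{L(N+1)}\bigr)^{-1}.\]
By Bertrand's postulate, there is a prime $p=O(q)$ with
\[p>\max\{D,\ L,\ 4kq(m+N)/\delta\}.\]
For $j\in[L]$, let $g_j=(1,j,\dots,j^{m-1})\in\F_p^m$. Any $m$ of these vectors are linearly independent.

The host $\cH$ has one part $V_\lambda=\{\lambda\}\times\F_p^m\times\F_p$ for each $\lambda\in[D]^L$. Every triple $(z,a,u)$ with $z\in\F_p^m$, $a\in\F_p^L$ and $u\in\F_p^{[D]^L}$ defines a {\em proper grid}, consisting of the vertices
\[\Bigl(\lambda,\ z+\sum_{j=1}^L\lambda_ja_jg_j,\ u_\lambda\Bigr),\qquad\lambda\in[D]^L.\]
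The edges of $\cH$ are the $k$-sets contained in some proper grid. An edge is determined by $k$ points $\lambda$, the corresponding values $u_\lambda$, and the pair $(z,a)$. Therefore
\[|E(\cH)|\le D^{Lk}p^{m+L+k}=O\bigl(q^{(r+1)m+k}\bigr)=O(n^{r+1+\varepsilon}).\]

Let $\cT$ be an $\ell$-tree on at most $n$ vertices. It has at most $n\le q^m$ edges, so Proposition \ref{fold} provides levels, a template $\cF$ and a map $\phi$. Fix an $r$-coloring of $\cH$. We will find a monochromatic copy of $\cT$.

Through its proper grid, each triple $(z,a,u)$ induces a coloring of the $k$-subsets of $[D]^L$. Proposition \ref{grid} then gives a color $c$, a point $o$, indices $j_1<\dots<j_m$ and a map $\psi$. There are at most $1/\delta$ possible outcomes, so we may fix one that is obtained for at least a $\delta$ fraction of the triples.

Make the bijective change of variables from $(z,a,u)$ to $(z',a,u)$, where $z'=z+\sum_jo_ja_jg_j$. Write
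\[\alpha_s=a_{j_s}\quad(s\in[m]),\qquad w_x=u_{\psi(x)}\quad(x\in V(\cF)).\]
By averaging, we can fix $z'$ and all other coordinates of $a$ and $u$ so that the pairs $(\alpha,w)$ giving our outcome form a set $\cA\subseteq\F_p^m\times\F_p^{V(\cF)}$ of density at least $\delta$. By Proposition \ref{grid}$(ii)$, the vertex of the proper grid in the part $V_{\psi(x)}$ is now
\[\Phi(x;\alpha,w)=\Bigl(\psi(x),\ z_x+\sum_{s=1}^{\lev(x)}\bigl(\psi(x)_{j_s}-o_{j_s}\bigr)\alpha_sg_{j_s},\ w_x\Bigr),\]
where $z_x$ does not depend on $(\alpha,w)$, and the coefficients $\psi(x)_{j_s}-o_{j_s}$ in the sum are nonzero in $\F_p$. We have thus obtained two properties.
\begin{enumerate}[(a)]
\item $\Phi(x;\alpha,w)=\Phi(x';\alpha',w')$ if and only if $x=x'$, $w_x=w'_x$, and $\alpha_s=\alpha'_s$ for all $s\le\lev(x)$.
\item For all $(\alpha,w)\in\cA$ and $f\in E(\cF)$, the set $\{\Phi(x;\alpha,w):x\in f\}$ is an edge of $\cH$ of color $c$.
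\end{enumerate}

Next we apply to $\cA$ the usual deletion of tuples of small degree, as in the proof of \eqref{eq:DFMR} in \cite{DFMR}. Let $d=m+|V(\cF)|$. While some axis-parallel line contains at least one and at most $4kq$ of the remaining points, delete those points. Each line is used at most once, so at most $4kq\cdot dp^{d-1}<\delta p^d$ points are deleted. The remaining set $\cA'$ is nonempty and has a third property.
\begin{enumerate}[(c)]
\item Given a point of $\cA'$, one of its coordinates, and at most $4kq$ forbidden values, we can reset that coordinate to a value that is not forbidden while staying in $\cA'$.
\end{enumerate}

We now embed $\cT$ greedily. Each edge of $\cT$ will store a point of $\cA'$, and each $t$-piece will receive an {\em address} in $\F_p^t$. The {\em load} of a sequence in $\F_p^t$ is the total size of the $t$-pieces that have received it as their address so far. For the edges $e=e_1,e_2,\dots$ in their original order, do the following.
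\begin{enumerate}[(1)]
\item Let $(\alpha,w)$ be the point stored at the parent of $e$, or any point of $\cA'$ if $e=e_1$.
\item For $t=1,\dots,\lev(e)$ in turn, if $e$ is the top of its $t$-piece, reset $\alpha_t$ so that the load of $(\alpha_1,\dots,\alpha_t)$ is at most $q^{m-t+1}$. Then give this address to the piece.
\item For each vertex $v\in e$ not yet embedded, reset $w_{\phi(v)}$ so that the vertex $\Phi(\phi(v);\alpha,w)$ is unused, and embed $v$ there.
\item Store the current point $(\alpha,w)$ at $e$.
\end{enumerate}
All resets are to be made within $\cA'$, and we check that this is possible.

Let $t\le\lev(e)$. If $e$ is not the top of its $t$-piece, then $e$ and its parent lie in the same $s$-piece for every $s\le t$, and Step (2) does not alter $\alpha_1,\dots,\alpha_t$. By induction, after Step (2) the sequence $(\alpha_1,\dots,\alpha_t)$ is always the address of the $t$-piece containing $e$. In particular, the address of a $t$-piece extends the address of the $(t-1)$-piece containing it. By Proposition \ref{fold}$(i)$ and the rule in Step (2), the load of a sequence of length $t$ never exceeds $2q^{m-t+1}$.

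Consider Step (2). For $t=1$ there is only one piece, and no value is forbidden. For $t\ge2$, the $t$-pieces whose addresses begin with $(\alpha_1,\dots,\alpha_{t-1})$ are disjoint and lie in $(t-1)$-pieces with that address. Their total size is at most $2q^{m-t+2}$. Hence at most $2q$ values of $\alpha_t$ are forbidden, and (c) applies.

Consider Step (3), and let $t=\lev(v)\le\lev(e)$. By (a), a previously embedded vertex forbids at most one value of $w_{\phi(v)}$. It can do so only if it has level $t$ and its $t$-piece has address $(\alpha_1,\dots,\alpha_t)$, in which case it lies in an edge of level $t$ of that piece. By Proposition \ref{fold}$(i)$, the pieces with this address contain at most
\[\frac{2\cdot2q^{m-t+1}}{q^{m-t}}=4q\]
edges of level $t$. So at most $4kq$ values are forbidden, and (c) applies again.

The algorithm therefore produces an injection $V(\cT)\to V(\cH)$. We claim that each $v\in e$ is embedded at $\Phi(\phi(v);\alpha,w)$, where $(\alpha,w)$ is the point stored at $e$. Since $\phi$ is injective on $e$, resetting $w_{\phi(v')}$ for another vertex $v'\in e$ does not affect $w_{\phi(v)}$. This proves the claim if $v$ is first embedded at $e$. Otherwise, $v$ lies in the parent of $e$, where the claim holds by induction. The two edges lie in the same $\lev(v)$-piece, so none of $\alpha_1,\dots,\alpha_{\lev(v)},w_{\phi(v)}$ is altered, and the claim follows from (a).

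As $\phi(e)\in E(\cF)$, property (b) now shows that every edge $e$ of $\cT$ is mapped to an edge of color $c$. Thus $\cH\to(\cT)_r$.
\end{proof}

\section{Proof of Theorem \ref{lower}}

We use degrees in the host to define a closure operation, and color each edge according to how its vertices are situated with respect to it. Nested families of sets of large degree were used earlier by Bal, DeBiasio and Lo \cite{BDL} to bound the size-Ramsey numbers of short paths with many colors. To manage with as few as two colors, we find a parameter that changes by exactly one between suitable adjacent edges.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $s=k-\ell$ and $\kappa=\lceil k/s\rceil$, and put
\[N=\left\lfloor\frac{n-k}{s\binom k\ell}\right\rfloor,\qquad b=\frac{N}{2^{\ell+1}k}.\]
The tree $\cT$ consists of a central edge and, for each $\ell$-subset $S$ of it, $N$ further edges $S\cup P$. The sets $P$ have size $s$, and they are disjoint from each other and from the central edge. This is an $\ell$-tree on at most $n$ vertices. Since $b=\Omega(n)$, it suffices to color an arbitrary $k$-uniform hypergraph $\cH$ with fewer than $b^\beta$ edges so that it has no monochromatic $\cT$.

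For $S\subseteq V(\cH)$, let $d(S)$ be the number of edges containing $S$, and define
\[W(S)=\{v\notin S: d(S\cup\{v\})>d(S)/b\},\qquad
\cl(S)=S\cup\bigcup_{S'\subseteq S}W(S').\]
The map $\cl$ is monotone under inclusion. Since $\sum_{v\notin S}d(S\cup\{v\})\le kd(S)$, we have $|W(S)|\le kb$. Hence
\begin{equation}\label{eq:closure}
|\cl(S)\setminus S|\le2^\ell kb<N\qquad\text{whenever } |S|=\ell.
\end{equation}

Call a sequence $v_1,\dots,v_j$ {\em free} if $v_i\notin\cl(\{v_1,\dots,v_{i-1}\})$ for all $i$. Let $\rho(e)$ be the greatest length of a free sequence in an edge $e$. A free sequence of length $\beta$ is contained in at most $|E(\cH)|/b^\beta<1$ edges, so
\begin{equation}\label{eq:rho}
\rho(e)\le\beta-1=\min\{\ell,\ \kappa+r-2\}.
\end{equation}

Call a set {\em layered} if it can be written as $A_1\cup\dots\cup A_j$, where $|A_i|\le s$ and $A_i\cap\cl(A_1\cup\dots\cup A_{i-1})=\emptyset$ for all $i$. By monotonicity, subsets of layered sets are layered. Let $\Lambda(X)$ be the largest size of a layered subset of $X$. If $|P|=s$ and $P\cap\cl(S)=\emptyset$, then
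\begin{equation}\label{eq:layer}
\Lambda(S\cup P)=\Lambda(S)+s.
\end{equation}
Indeed, $P$ can be appended to any layered subset of $S$, and every layered subset of $S\cup P$ meets $S$ in a layered set.

For an edge $e$, let $\tau(e)=\lceil(k-\Lambda(e))/s\rceil$. If $\tau(e)=0$, then $e$ is layered, with at least $\kappa$ nonempty parts. Taking one vertex from each shows that $\rho(e)\ge\kappa$. Give $e$ the color
\[
\chi(e)=\begin{cases}
r & \text{if $\tau(e)$ is odd},\\
1 & \text{if $\tau(e)$ is even and positive},\\
\rho(e)-\kappa+1 & \text{if $\tau(e)=0$}.
\end{cases}
\]
By \eqref{eq:rho}, the color in the last case belongs to $[r-1]$. In particular, $\chi(e)=r$ exactly when $\tau(e)$ is odd.

Consider a copy of $\cT$ in $\cH$ with central edge $e$. By \eqref{eq:closure}, for every $\ell$-set $S\subseteq e$ the copy has an edge $e_S=S\cup P$ with $P\cap\cl(S)=\emptyset$. We choose $S$ so that $\chi(e_S)\ne\chi(e)$.
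\begin{description}
\item[Case 1:] $\tau(e)\ge1$. By enlarging or shrinking a largest layered subset of $e$, choose $S$ with $\Lambda(S)=\min\{\Lambda(e),\ell\}$. By \eqref{eq:layer}, $\Lambda(e_S)=\min\{\Lambda(e)+s,k\}$, so $\tau(e_S)=\tau(e)-1$. Thus exactly one of $e$ and $e_S$ has color $r$.
\item[Case 2:] $\tau(e)=0$. By \eqref{eq:rho}, we can choose $S$ to contain a longest free sequence in $e$. Appending a vertex of $P$ to it shows that $\rho(e_S)>\rho(e)$. Since $S$ is layered, \eqref{eq:layer} gives $\tau(e_S)=0$. Thus $\chi(e_S)>\chi(e)$.
\end{description}
So no copy of $\cT$ is monochromatic, and $\hat R(\cT,r)\ge b^\beta=\Omega(n^\beta)$.
\end{proof}

\end{document}
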